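\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ms}{\mathbb{M}^{3\times3}_{sym}}
\newcommand{\MD}{\mathbb{M}^{3\times3}_{D}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\pair}[3]{\langle[#1\cdot #2],#3\rangle}
\newcommand{\sh}[1]{[\![#1]\!]}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[Saint-Venant's principle in perfect plasticity]
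{Saint-Venant's principle and the optimal decay of end effects in quasi-static perfect plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saint-Venant's principle is established for three-dimensional Prandtl-Reuss plasticity. Two statically equivalent loading histories, whose resultants stay below the limit load, are applied to the ends of a cylinder. It is shown that, beyond a distance $d$ from the ends, the difference of the two stresses has elastic energy of order at most $1/d$, even if the body flows plastically along its whole length. The cross-section is any Lipschitz domain, and the yield criterion is any convex, pressure-insensitive one with bounded deviatoric section. The rate is optimal: it is attained by a Von Mises shaft in torsion, so that Toupin's exponential estimate fails in perfect plasticity. Exponential decay is recovered when the resultants can be carried elastically.
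\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of beams rests on a principle formulated by Saint-Venant \cite{SV}: far from the ends of a long cylinder, the stress depends on the end loads only through their resultant force and moment. This is what allows one to use special solutions, such as those of torsion and bending, without knowing how the load is actually applied. The principle is invoked just as often beyond the elastic limit, for instance in the classical theory of elasto-plastic torsion \cite{Na}. There it is much less evident. A perfectly plastic material has no stiffness in the direction of plastic flow, and the plastic zone may run from one end of the body to the other.\medskip

Let $\Om=S\times(0,L)$ be a cylinder with cross-section $S\subset\R^2$ and axial variable $z$. In the Prandtl-Reuss model the stress $\sigma$, the velocity $v$ and the plastic strain rate $q$ satisfy
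\begin{equation}\label{eq:PR}
\begin{cases}
\Div\sigma=0,\quad \sigma_D\in K & \text{in }\Om\times(0,T),\\
Ev=\A\dot\sigma+q,\quad \tr q=0 & \text{in }\Om\times(0,T),\\
\sigma_D\cdot q=H(q) & \text{in }\Om\times(0,T),\\
\sigma\nu=0 & \text{on }\partial S\times(0,L)\times(0,T).
\end{cases}
\end{equation}
Here $Ev$ is the symmetric gradient, $\A$ is the compliance tensor, $\sigma_D$ is the deviator of $\sigma$, and $H$ is the support function of the compact convex set $K$. In general $q$ is only a measure and $v$ is a function of bounded deformation. We refer to \cite{Su,Te,DDM,FG} for the existence theory.

In linear elasticity, Saint-Venant's principle is a theorem of Toupin \cite{To} and, in the plane, of Knowles \cite{Kn}: the energy stored beyond a distance $d$ from a self-equilibrated load decays exponentially in $d$. The large subsequent literature is surveyed in \cite{HK}. It includes exponential estimates in nonlinear elasticity under smallness or ellipticity assumptions, see \cite{BR,Mi,HP}. Much less is known in plasticity. Durban and Stronge \cite{DS} computed decay exponents for incremental problems linearized about homogeneous states. The closest result is due to Knops and Villaggio \cite{KV}, who extended Zanaboni's version of the principle to elastic-plastic bodies: under a self-equilibrated load, the energy stored in remote regions decreases with their distance from the load. Since \eqref{eq:PR} is nonlinear, the comparison of two equivalent loads does not reduce to the self-equilibrated case. We are not aware of any previous decay estimate for the difference of two solutions of \eqref{eq:PR}.\medskip

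In this paper we prove such an estimate and determine the optimal rate. Let $\sigma^1,\sigma^2$ solve \eqref{eq:PR} with the same initial stress and the same resultants, and assume that these resultants satisfy a safe load condition. Then
\begin{equation}\label{eq:intro}
\sup_{t\in[0,T]}\|\sigma^1(t)-\sigma^2(t)\|_{L^2(S\times(d,L-d))}\le \frac{C}{\sqrt d}\,\big(MT+e^{-\gamma d}\,V\big).
\end{equation}
The number $MT$ measures the length of the loading path of the resultants, $V$ is the total variation in time of the solutions next to the ends, and $C,\gamma>0$ do not depend on $L$. No smallness is required and the end conditions are arbitrary. The set $K$ need not be smooth or strictly convex, so both the Von Mises and the Tresca criteria are covered.

The algebraic rate in \eqref{eq:intro} cannot be improved, even for an isotropic Von Mises material. In a twisted hollow shaft, the plastic walls can lose the ability to transfer axial load between the elastic parts of the section. A self-equilibrated axial stress of size $1/L$ then travels through the entire shaft. Slow decay in thin-walled elastic structures has been known since Hoff \cite{Ho}, but for a fixed section it is always exponential. Here the section is fixed. On the other hand, we show that the decay is exponential if the resultants are carried by a purely elastic solution that stays away from the yield surface, however large the plastic deformation near the ends.\medskip

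Let us describe the argument. For $s=\sigma^1-\sigma^2$ and a cut-off function $\eta=\eta(z)\ge0$, the monotonicity of the flow rule gives the Kato-type inequality (see \cite{BM} for its use in dynamics)
\begin{equation}\label{eq:formal}
\frac12\frac{d}{dt}\int_\Om\eta\,\A s\cdot s\,dx\le-\int_\Om\eta'\,se_3\cdot(v^1-v^2)\,dx.
\end{equation}
In contrast with elasticity, $s$ does not control $v^1-v^2$, since the velocity may not even be unique. Suppose, however, that on each slab of unit length the velocities are bounded in $L^2$ up to rigid motions. Taking $\eta=\theta^2$ then yields $\|\theta s\|_{L^2}\le C\|\theta'\|_{L^2}$, and the best choice of $\theta$ gives $d^{-1/2}$.

There are two obstacles. The first is that in dimension three the space $BD$ embeds only into $L^{3/2}$. We prove the mixed-norm inequality
\begin{equation}\label{eq:mixed}
\int_\R\Big(\int_{\R^2}|v(x',z)|^2\,dx'\Big)^{1/2}dz\le C\int_{\R^3}|Ev|\,dx,
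\end{equation}
and let $\eta$ vary only on those sections where the velocity is under control. The second is that the usual a priori bounds are global and grow with $L$. They come from coupling an estimate of the stress rate with the safe load estimate of the dissipation, see \cite{Su} or the proof of \cite[Theorem~4.1]{BGM}. We localize this coupling to obtain bounds on every slab, in the spirit of \cite{LS}. The exponent $2$ in \eqref{eq:mixed} is essential at this point, because $\dot\sigma$ is only square integrable.\medskip

The plan is the following. Section~\ref{sec:prel} contains the notation, the stress-strain duality and the proof of \eqref{eq:mixed}. In Section~\ref{sec:SV} we derive the local bounds and prove the algebraic estimate, Theorem~\ref{thm:main}, and the exponential one, Theorem~\ref{thm:exp}. Optimality is shown in Section~\ref{sec:ex}, Theorem~\ref{thm:sharp}. Two technical lemmas are proved in the Appendix.

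\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

\subsubsection{Matrices and measures}
The spaces of symmetric and of symmetric trace-free $3\times3$ matrices are $\Ms$ and $\MD$, with the Frobenius product $\xi\cdot\zeta$. We write $a\odot b$ for the symmetrized tensor product and $|B|$ for the Lebesgue measure of a set. If $q\in\mathcal M(\Om;\MD)$ is a bounded Radon measure and $h$ is convex and positively one-homogeneous, $h(q)$ is the measure $h(dq/d|q|)|q|$.

\subsubsection{The cylinder}
Throughout, $S\subset\R^2$ is a bounded connected open set with Lipschitz boundary, $L\ge3$ is an integer, $\Om:=S\times(0,L)$ and $\Gamma:=S\times\{0,L\}$. Points are written $x=(x',z)$. For $j=1,\dots,L$ and for an integer $1\le d<L/2$ we set
$$Z_j:=\Om\cap\{j-1<z\le j\},\qquad d_j:=\min\{j-1,L-j\},\qquad \Om_d:=S\times(d,L-d).$$
Thus $d_j$ is the distance of the slab $Z_j$ from the ends. Constants denoted by $C$ never depend on $L$.

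\subsubsection{Functional spaces}
We denote by $H^1_\Gamma$ the space of fields in $H^1(\Om;\R^3)$ vanishing on $\Gamma$, and by $\mathcal R$ the space of infinitesimal rigid motions. Let $U\subset\R^3$ be a bounded Lipschitz domain. The space $BD(U)$ consists of the $v\in L^1(U;\R^3)$ for which $Ev$ is a bounded measure. It embeds continuously into $L^{3/2}$ and compactly into $L^1$. It has a bounded trace operator into $L^1(\partial U;\R^3)$, extension by zero is bounded into $BD(\R^3)$, and $\min_{r\in\mathcal R}\|v-r\|_{L^1(U)}\le C_U|Ev|(U)$. See \cite{Te,Bab}.

On a slab $Z_j$ there is a linear operator $\mathcal B$, bounded from $L^p$ to $W^{1,p}$ for all $1<p<\infty$, such that
\begin{equation}\label{eq:bog}
\Div\mathcal Bf=f\ \text{ in }Z_j,\qquad \mathcal Bf=0\ \text{ on }S\times\{j-1,j\}.
\end{equation}
For $f$ with zero mean this is Bogovski\u\i's operator \cite[Section~III.3]{Ga}. The mean is corrected by a multiple of the field $\chi(z)(x',0)$, where $\chi\in C_c^\infty(j-1,j)$ has nonzero integral.

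\subsection{Equilibrated stresses, resultants and duality}

The divergence-free stresses with no traction on the lateral boundary form the space
$$\Sigma:=\Big\{\tau\in L^2(\Om;\Ms):\ \int_\Om\tau\cdot E\varphi\,dx=0\ \text{ for all }\varphi\in H^1_\Gamma\Big\}.$$
We let $\Sigma^\infty:=\{\tau\in\Sigma:\tau_D\in L^\infty\}$. Testing with $\varphi=\mathcal Bf$, extended by zero, gives $\frac13\int_{Z_j}f\tr\tau\,dx=-\int_{Z_j}\tau_D\cdot E\varphi\,dx$ for all $f\in L^2(Z_j)$. By duality with $L^{3/2}$,
\begin{equation}\label{eq:L3}
\|\tau\|_{L^2(Z_j)}+\|\tau\|_{L^3(Z_j)}\le C\|\tau_D\|_{L^\infty(\Om)}\qquad\text{for all }\tau\in\Sigma^\infty.
\end{equation}
Testing with $\varphi=\eta(z)r$, where $r\in\mathcal R$ and $\eta\in C_c^\infty(0,L)$, shows that
$$\langle R(\tau),r\rangle:=\int_S\tau(x',z)e_3\cdot r(x',z)\,dx'$$
takes the same value for a.e.\ $z$. The linear form $R(\tau)$ is the \emph{resultant} of $\tau\in\Sigma$. Its six components are the force and the moment transmitted along the cylinder. We say that $\tau$ has \emph{end traction} $g\in L^\infty(\Gamma;\R^3)$ if $\int_\Om\tau\cdot E\varphi\,dx=\int_\Gamma g\cdot\varphi\,d\HH^2$ for all $\varphi\in H^1(\Om;\R^3)$.

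We use the stress-strain duality of \cite{KT,FG}, tested only against functions of $z$.

\begin{definition}\label{def:dual}
Let $(v,e,q)\in BD(\Om)\times L^2(\Om;\Ms)\times\mathcal M(\Om;\MD)$ satisfy $Ev=e+q$, and let $\tau\in\Sigma^\infty$. For a Lipschitz function $\eta$ with compact support in $(0,L)$ we set
$$\pair{\tau}{q}{\eta}:=-\int_\Om\eta\,\tau\cdot e\,dx-\int_\Om\eta'\,\tau e_3\cdot v\,dx.$$
If $\tau$ has end traction $g$, we allow any Lipschitz $\eta$ on $[0,L]$ and add $\int_\Gamma\eta\,g\cdot v\,d\HH^2$ to the right-hand side.
\end{definition}

The integrals converge by \eqref{eq:L3}. The next lemma is classical in smooth domains \cite{KT}. A proof for the present geometry is given in the Appendix.

\begin{lemma}\label{lem:dual}
In either case of Definition~\ref{def:dual}, assume that $\eta\ge0$ and that $\tau_D$ takes values in a compact convex subset of $\MD$ with support function $h$. Then
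$$\pair{\tau}{q}{\eta}\le\int_\Om\eta\,dh(q).$$
\end{lemma}

\subsection{A Korn-Sobolev inequality on cross-sections}

\begin{theorem}\label{thm:mixed}
Inequality \eqref{eq:mixed} holds for all $v\in C^1_c(\R^3;\R^3)$, with a universal constant.
\end{theorem}

For the components $v_1,v_2$ this follows from the two-dimensional Korn-Sobolev inequality on each plane. The difficulty is $v_3$, whose derivatives along the planes are not controlled. We apply the Loomis-Whitney inequality to level sets in oblique directions, as Spector and Van Schaftingen do in \cite{SVS}, and combine it with a good-$\lambda$ argument. Step~2 below is a form of a concave martingale inequality of Burkholder \cite{Bu}.

\begin{proof}
For a bounded Borel set $B\subset\R^3$ with sections $B_z\subset\R^2$, let $\Psi(B):=\int_\R|B_z|^{1/2}dz$. The set function $\Psi$ is monotone and countably subadditive, and it equals $r^2$ on a cube of side $r$. All cubes are parallel to the axes. Setting $O_\lambda:=\{|v|>\lambda\}$, by Minkowski's inequality it suffices to show that
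\begin{equation}\label{eq:goal}
\int_0^\infty\Psi(O_\lambda)\,d\lambda\le C\int_{\R^3}|Ev|\,dx.
\end{equation}
We proceed in three steps.

\medskip\noindent{\bf Step 1: A local estimate for level sets.}
Fix a set $\Xi$ of five unit vectors, any three of which are linearly independent. A nonzero vector is orthogonal to at most two of them. By compactness there is $\kappa\in(0,\frac12]$ such that every $a\in\R^3$ satisfies $|a\cdot\xi|\ge2\kappa|a|$ for at least three $\xi\in\Xi$. Define
$$\mu_\lambda(B):=\sum_{\xi\in\Xi}\int_{B\cap\{\lambda<|v\cdot\xi|<2\lambda\}}|Ev|\,dx.$$
By Fubini's theorem,
\begin{equation}\label{eq:mu}
\int_0^\infty\mu_\lambda(\R^3)\,\frac{d\lambda}{\lambda}\le5\log2\int_{\R^3}|Ev|\,dx.
\end{equation}
We claim that, for every cube $Q$ of side $r$,
\begin{equation}\label{eq:LW}
|O_{\lambda/\kappa}\cap3Q|^{2/3}\le C\Big(\frac{|O_\lambda\cap5Q|}{r}+\frac{\mu_\lambda(5Q)}{\lambda}\Big).
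\end{equation}
Let $B^\xi:=3Q\cap\{|v\cdot\xi|>2\lambda\}$ and $x\in B^\xi$. The segment $x+[0,r]\xi$ lies in $5Q$. Either it is contained in $O_\lambda$, or $|v\cdot\xi|$ passes from $2\lambda$ to $\lambda$ along it. In the second case, since $|\partial_\xi(v\cdot\xi)|\le|Ev|$, the integral of $|Ev|\mathbf 1_{\{\lambda<|v\cdot\xi|<2\lambda\}}$ over the segment is at least $\lambda$. Hence the area of the projection of $B^\xi$ onto $\xi^\perp$ is bounded by the bracket in \eqref{eq:LW}.

The set $O_{\lambda/\kappa}\cap3Q$ is covered by the ten triple intersections of the sets $B^\xi$. By the Loomis-Whitney inequality (see \cite{SVS} for oblique directions), the squared volume of a set is at most a constant times the product of the areas of its projections along three given independent directions. This proves \eqref{eq:LW}.

\medskip\noindent{\bf Step 2: Subsets of small density.}
Let $Q_i$ be disjoint dyadic cubes with bounded union, and let $B_i\subset Q_i$ satisfy $|B_i|\le\beta|Q_i|$. We show that
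\begin{equation}\label{eq:dens}
\Psi\Big(\bigcup_iB_i\Big)\le\sqrt{2\beta}\;\Psi\Big(\bigcup_iQ_i\Big).
\end{equation}
By monotone convergence we may assume that the family is finite, and we order it so that the sides $r_i$ are nonincreasing. Let $I_i$ be the projection of $Q_i$ on the $z$-axis, and set
$$g_i:=\sum_{l\le i}r_l^2\mathbf 1_{I_l},\qquad g:=\sum_lr_l^2\mathbf 1_{I_l},\qquad h_i(z):=|(B_i)_z|.$$
Since the intervals are dyadic, $g_i$ is constant on $I_i$. Moreover $\int h_i\,dz\le\beta r_i^3=\beta\int(g_i-g_{i-1})\,dz$. With the convention $0/0=0$ we obtain
$$\int_\R\sum_i\frac{h_i}{\sqrt{g_i}}\,dz\le\beta\int_\R\sum_i\frac{g_i-g_{i-1}}{\sqrt{g_i}}\,dz\le2\beta\int_\R\sqrt g\,dz.$$
As $(\sum_ih_i)^{1/2}\le g^{1/4}(\sum_ih_i/\sqrt{g_i})^{1/2}$, the Cauchy-Schwarz inequality gives \eqref{eq:dens}.

\medskip\noindent{\bf Step 3: Conclusion.}
Let $\e\in(0,1)$. Call a dyadic cube $Q$ \emph{$\lambda$-heavy} if $|O_\lambda\cap3Q|>\e|Q|$, and let $U_\lambda$ be the union of all such cubes. Since $O_\lambda$ is open, $O_\lambda\subset U_\lambda$. The sets $U_\lambda$ decrease with $\lambda$, lie in a fixed bounded set and are empty for large $\lambda$. Therefore $J:=\int_0^\infty\Psi(U_\lambda)\,d\lambda$ is finite.

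The maximal $\lambda$-heavy cubes partition $U_\lambda$. Let $Q$ be one of them, with side $r$. Its parent $\hat Q$ is not heavy and $5Q\subset3\hat Q$, so $|O_\lambda\cap5Q|\le8\e r^3$. Call $Q$ \emph{good} if $\mu_\lambda(5Q)\le\e\lambda r^2$, and \emph{bad} otherwise.

If $Q$ is good, \eqref{eq:LW} gives $|O_{\lambda/\kappa}\cap3Q|\le C\e^{3/2}|Q|$. A $(\lambda/\kappa)$-heavy cube $Q'$ that meets $Q$ is also $\lambda$-heavy, hence $Q'\subset Q$ and $3Q'\subset3Q$. So the uncentered maximal function of $\mathbf 1_{O_{\lambda/\kappa}\cap3Q}$ exceeds $\e/27$ on $U_{\lambda/\kappa}\cap Q$. The weak type $(1,1)$ inequality yields $|U_{\lambda/\kappa}\cap Q|\le C\e^{1/2}|Q|$.

By Vitali's lemma there are bad cubes $Q_i$ such that the $5Q_i$ are disjoint and the $25Q_i$ cover all bad cubes. The value of $\Psi$ on the union of the bad cubes is thus at most $C\sum_ir_i^2\le C\mu_\lambda(\R^3)/(\e\lambda)$. Applying \eqref{eq:dens} to the good cubes, we arrive at
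$$\Psi(U_{\lambda/\kappa})\le C\e^{1/4}\Psi(U_\lambda)+\frac{C}{\e\lambda}\,\mu_\lambda(\R^3),$$
with $C$ independent of $\e$. Integrating in $\lambda$ and using \eqref{eq:mu} gives $\kappa J\le C\e^{1/4}J+C\e^{-1}\int|Ev|\,dx$. For small $\e$ this implies \eqref{eq:goal}.
\end{proof}

The theorem will be used through the following choice of cut-off functions.

\begin{corollary}\label{cor:cut}
Let $u\in BD(\Om)$, let $\tau\in\Sigma^\infty$ satisfy $R(\tau)=0$, and let $a_0,\dots,a_L\ge0$. There is a Lipschitz function $\eta$ on $[0,L]$, monotone on each $[j-1,j]$ and equal to $a_j$ near each integer $j$, such that
$$\Big|\int_\Om\eta'\,\tau e_3\cdot u\,dx\Big|\le C\sum_{j=1}^L|a_j-a_{j-1}|\,\|\tau\|_{L^2(Z_j)}\,|Eu|(Z_j),$$
where $C$ depends only on $S$.
\end{corollary}

\begin{proof}
For each $j$ choose $r_j\in\mathcal R$ such that the norm of $(u-r_j)\mathbf 1_{Z_j}$ in $BD(\R^3)$ is at most $C|Eu|(Z_j)$. By mollification, Theorem~\ref{thm:mixed} and Fatou's lemma,
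$$\int_{j-1}^j\|(u-r_j)(\cdot,z)\|_{L^2(S)}\,dz\le C|Eu|(Z_j).$$
Chebyshev's inequality provides a set $I_j\subset(j-\frac34,j-\frac14)$ with $|I_j|\ge\frac14$ such that, for $z\in I_j$,
$$\|(u-r_j)(\cdot,z)\|_{L^2(S)}\le8C|Eu|(Z_j),\qquad\|\tau(\cdot,z)\|^2_{L^2(S)}\le8\|\tau\|^2_{L^2(Z_j)}.$$
Define $\eta$ by $\eta(0)=a_0$ and $\eta'=\sum_j(a_j-a_{j-1})|I_j|^{-1}\mathbf 1_{I_j}$. Since $R(\tau)=0$, we may replace $u$ by $u-r_j$ on a.e.\ section of $Z_j$, and the estimate follows.
\end{proof}

\section{Saint-Venant's principle}\label{sec:SV}

\subsection{Setting of the problem}
We first state the assumptions on the material.

\medskip\noindent{\bf $(H_1)$ Compliance tensor.} The linear map $\A:\Ms\to\Ms$ is symmetric and positive definite.

\medskip\noindent{\bf $(H_2)$ Yield criterion.} The set $K\subset\MD$ is compact and convex, with $0$ in its interior. Its support function is $H$, and $\KK:=\{\tau\in\Sigma:\tau_D\in K\text{ a.e.\ in }\Om\}$.

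\begin{definition}\label{def:evol}
An \emph{evolution} is an absolutely continuous map $\sigma:[0,T]\to L^2(\Om;\Ms)$ with values in $\KK$ such that, for a.e.\ $t$, there are $v(t)\in BD(\Om)$ and $q(t)\in\mathcal M(\Om;\MD)$ satisfying $Ev(t)=\A\dot\sigma(t)+q(t)$ and
\begin{equation}\label{eq:flow}
\pair{\sigma(t)}{q(t)}{\eta}=\int_\Om\eta\,dH(q(t))
\end{equation}
for all Lipschitz functions $\eta$ with compact support in $(0,L)$.
\end{definition}

This retains from the usual weak formulation of \eqref{eq:PR} (see \cite{DDM,FG}) only the part that does not involve the ends. Any conditions on $\Gamma$ are therefore allowed. On the loading we make two assumptions.

\medskip\noindent{\bf $(H_3)$ Safe resultants.} There are $c>0$, $M\ge0$ and $\rho:[0,T]\to\Sigma^\infty$ such that, for all $t,t'\in[0,T]$,
$$R(\rho(t))=R(\sigma(t)),\qquad\rho_D(t)+\overline B(0,c)\subset K\ \text{ a.e.},\qquad\|\rho_D(t)-\rho_D(t')\|_{L^\infty(\Om)}\le M|t-t'|.$$

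\medskip\noindent{\bf $(H_4)$ Variation at the ends.} There is $b\in L^1(0,T)$ such that, for a.e.\ $t$,
$$\|\dot\sigma(t)\|_{L^2(Z_1\cup Z_L)}+|q(t)|(Z_1\cup Z_L)\le b(t).$$
We set $V:=\int_0^Tb\,dt$.

\begin{remark}
Hypothesis $(H_3)$ concerns only the six resultants, and not the actual end tractions. For instance, it holds with $\rho(t)=\ell(t)\tau$ if $R(\sigma(t))=\ell(t)R(\tau)$ for some $\tau\in\KK$ and some Lipschitz function $\ell:[0,T]\to[0,1)$. This covers proportional loading and unloading up to any fraction of the limit load. Hypothesis $(H_4)$ holds as soon as the plastic strain is absolutely continuous in time, and only serves to define $V$.
\end{remark}

In the rest of this section, $C$, $\delta$ and $\gamma$ are positive constants depending only on $S$, $\A$, $K$ and $c$. By \eqref{eq:L3}, the map $\rho$ is Lipschitz with values in $L^2$, and
\begin{equation}\label{eq:basic}
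\|\sigma(t)-\rho(t)\|_{L^2(Z_j)}\le C,\qquad\|\dot\rho(t)\|_{L^2(Z_j)}\le CM.
\end{equation}

\subsection{Bounds on slabs}

The following estimate holds at each fixed time. The auxiliary field $w$ will be either zero or the velocity of an elastic solution.

\begin{proposition}[\bf Weighted estimate of the rates]\label{prop:rate}
Let $\sigma$ be an evolution and assume $(H_1)$--$(H_4)$. There is $\delta\in(0,1]$ such that the following holds for a.e.\ $t$. Given $w\in H^1(\Om;\R^3)$, set $s:=\sigma-\rho$, $f:=\A\dot\rho(t)-Ew$ and
$$X_j:=\|\dot s(t)\|_{L^2(Z_j)},\quad Y_j:=|q(t)|(Z_j),\quad N_j:=\|s(t)\|_{L^2(Z_j)},\quad F_j:=\|f\|_{L^2(Z_j)}.$$
Then, for every $k\in\{1,\dots,L\}$, with $\omega_j:=e^{-\delta|j-k|}$,
\begin{equation}\label{eq:weighted}
\sum_{j=1}^L\omega_j(X_j^2+Y_j^2)\le C\sum_{j=1}^L\omega_j(F_j^2+M^2N_j^2)+Ce^{-\delta d_k}(M+b(t))^2.
\end{equation}
In particular,
\begin{equation}\label{eq:slab}
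\|\dot\sigma(t)\|_{L^2(Z_k)}+|q(t)|(Z_k)\le C\big(M+e^{-\delta d_k/2}\,b(t)\big).
\end{equation}
\end{proposition}

\begin{proof}
Fix $t\in(0,T)$ at which $\sigma$ and $\rho$ are differentiable in $L^2$ and at which Definition~\ref{def:evol} and $(H_4)$ apply. We omit $t$ from the notation. The field $u:=v-w$ satisfies $Eu=\A\dot s+f+q$, so that $|Eu|(Z_j)\le C(X_j+F_j+Y_j)$. If $\tau\in\Sigma^\infty$ and $\eta$ has compact support, then $\eta w\in H^1_\Gamma$, and hence
\begin{equation}\label{eq:pairu}
\pair{\tau}{q}{\eta}=-\int_\Om\eta\,\tau\cdot(\A\dot s+f)\,dx-\int_\Om\eta'\,\tau e_3\cdot u\,dx.
\end{equation}
For the moment let $\delta\in(0,1]$ be arbitrary. The constants do not depend on it until it is fixed in Step~3. We shall use Corollary~\ref{cor:cut} with
\begin{equation}\label{eq:aj}
a_0=a_L=0,\qquad a_j=\omega_j\quad\text{for }1\le j\le L-1.
\end{equation}
Let $\chi_j:=1$ for $j\in\{1,L\}$ and $\chi_j:=0$ otherwise. Every function $\eta$ produced by the corollary satisfies
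\begin{equation}\label{eq:eta}
\tfrac13(1-\chi_j)\omega_j\le\eta\le3\omega_j\ \text{ on }Z_j,\qquad\text{and}\qquad|a_j-a_{j-1}|\le3(\delta+\chi_j)\omega_j.
\end{equation}

\medskip\noindent{\bf Step 1: The plastic strain rate.}
By $(H_3)$, $\rho_D$ takes values in the compact convex set $\{\xi:\xi+\overline B(0,c)\subset K\}$, whose support function is at most $H-c|\cdot|$. Lemma~\ref{lem:dual} and \eqref{eq:flow} thus give
$$c\int_\Om\eta\,d|q|\le\pair{s}{q}{\eta}.$$
Since $R(s)=0$, we may choose $\eta$ by Corollary~\ref{cor:cut} applied to $u$ and $s$. By \eqref{eq:pairu}, \eqref{eq:eta} and the bound $N_j\le C$,
$$\sum_j\omega_jY_j\le C\sum_j\omega_jG_j+C\delta\sum_j\omega_jY_j,\qquad G_j:=N_j(X_j+F_j)+\chi_jY_j.$$
For a small value $\delta=\delta_0$ the last sum is absorbed. As the center $k$ is arbitrary, we deduce that
$$Y_i\le C\sum_je^{-\delta_0|i-j|}G_j\qquad\text{for all }i.$$
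By the Cauchy-Schwarz inequality, the same bound holds with $Y_i^2$ and $G_j^2$ in place of $Y_i$ and $G_j$. From now on let $\delta\le\delta_0/2$. Then $\omega_i\le e^{\delta_0|i-j|/2}\omega_j$, and summation over $i$ gives
\begin{equation}\label{eq:Y}
\sum_j\omega_jY_j\le C\sum_j\omega_jG_j,\qquad\sum_j\omega_jY_j^2\le C\sum_j\omega_j(X_j^2+F_j^2+\chi_jY_j^2).
\end{equation}

\medskip\noindent{\bf Step 2: The stress rate.}
For $0<h<t$ let $\tau_h:=(s(t)-s(t-h))/h$, which belongs to $\Sigma^\infty$ and has zero resultant. Let $\eta_h$ be given by Corollary~\ref{cor:cut} for $u$ and $\tau_h$. By \eqref{eq:flow} and Lemma~\ref{lem:dual},
$$\pair{(\sigma(t)-\sigma(t-h))}{q}{\eta_h}\ge0,\qquad\pair{(\rho(t)-\rho(t-h))}{q}{\eta_h}\le Mh\int_\Om\eta_h\,d|q|.$$
In view of \eqref{eq:pairu}, it follows that
$$\int_\Om\eta_h\,\tau_h\cdot(\A\dot s+f)\,dx\le M\int_\Om\eta_h\,d|q|+C\sum_j(\delta+\chi_j)\omega_j\|\tau_h\|_{L^2(Z_j)}(X_j+F_j+Y_j).$$
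Now $\tau_h\to\dot s$ in $L^2$ as $h\to0$, and the bounds \eqref{eq:eta} are uniform in $h$. The coercivity of $\A$ therefore gives
\begin{equation}\label{eq:X}
\sum_j\omega_jX_j^2\le C\sum_j\omega_j(X_jF_j+MY_j)+C\sum_j(\delta+\chi_j)\omega_j(X_j^2+F_j^2+Y_j^2).
\end{equation}

\medskip\noindent{\bf Step 3: Conclusion.}
We insert both inequalities \eqref{eq:Y} into \eqref{eq:X} and apply Young's inequality to the products $X_jF_j$ and $MG_j$. This yields
$$\sum_j\omega_jX_j^2\le\Big(\frac12+C\delta\Big)\sum_j\omega_jX_j^2+C\sum_j\omega_j(F_j^2+M^2N_j^2)+C\sum_j\chi_j\omega_j(M^2+X_j^2+Y_j^2).$$
Fix $\delta\le\delta_0/2$ so that $C\delta\le\frac14$. For $j\in\{1,L\}$ we have $\omega_j\le e^{-\delta d_k}$ and $X_j+Y_j\le b+CM$. Together with \eqref{eq:Y}, this proves \eqref{eq:weighted}. Taking $w=0$ and using \eqref{eq:basic} gives \eqref{eq:slab}.
\end{proof}

\subsection{Decay of end effects}

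The cut-off function of Corollary~\ref{cor:cut} depends on time in an uncontrolled way. The next lemma is a version of \eqref{eq:formal} with a fixed weight.

\begin{lemma}\label{lem:kato}
Let $\sigma^1,\sigma^2$ be evolutions with $R(\sigma^1(t))=R(\sigma^2(t))$ for all $t$, and let $s:=\sigma^1-\sigma^2$. Given $a_0,\dots,a_L\ge0$ with $a_0=a_L=0$, set $\bar a_j:=\max\{a_{j-1},a_j\}$ and
$$\EE(t):=\frac12\sum_{j=1}^L\bar a_j\int_{Z_j}\A s(t)\cdot s(t)\,dx.$$
Then, a.e.\ in $(0,T)$,
$$\dot\EE\le C\sum_{j=1}^L|a_j-a_{j-1}|\,\|s\|_{L^2(Z_j)}\Big(\|\dot s\|_{L^2(Z_j)}+|q^1|(Z_j)+|q^2|(Z_j)\Big).$$
\end{lemma}

\begin{proof}
Fix $t$ and choose $\eta$ by Corollary~\ref{cor:cut} for $u:=v^1-v^2$ and $s$. By \eqref{eq:flow} and Lemma~\ref{lem:dual} we have $\pair{s}{q^1}{\eta}\ge0\ge\pair{s}{q^2}{\eta}$. Subtracting,
$$\int_\Om\eta\,\A\dot s\cdot s\,dx\le-\int_\Om\eta'\,se_3\cdot u\,dx\le C\sum_j|a_j-a_{j-1}|\,\|s\|_{L^2(Z_j)}|Eu|(Z_j).$$
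It remains to note that $Eu=\A\dot s+q^1-q^2$ and that $|\eta-\bar a_j|\le|a_j-a_{j-1}|$ on $Z_j$.
\end{proof}

\begin{theorem}[\bf Saint-Venant's principle]\label{thm:main}
Assume $(H_1)$ and $(H_2)$. Let $\sigma^1,\sigma^2$ be evolutions such that
$$\sigma^1(0)=\sigma^2(0),\qquad R(\sigma^1(t))=R(\sigma^2(t))\quad\text{for all }t\in[0,T].$$
Suppose that both satisfy $(H_3)$ and $(H_4)$ with the same $c$, $M$ and $b$. Then, for every integer $1\le d<L/2$,
\begin{equation}\label{eq:main}
\sup_{t\in[0,T]}\|\sigma^1(t)-\sigma^2(t)\|_{L^2(\Om_d)}\le\frac{C}{\sqrt d}\,\big(MT+e^{-\gamma d}\,V\big),
\end{equation}
where $C,\gamma>0$ depend only on $S$, $\A$, $K$ and $c$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:kato} with $a_j=\theta_j^2$, where
$$\theta_j:=\min\Big\{1,\Big(\frac2d\min\{j,L-j\}-1\Big)_+\Big\}.$$
The increments of $\theta$ are at most $2/d$ in absolute value, and their absolute values add up to $2$. Therefore
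$$|a_j-a_{j-1}|\le2\sqrt{\bar a_j}\,|\theta_j-\theta_{j-1}|,\qquad\sum_j|\theta_j-\theta_{j-1}|^2\le\frac4d.$$
If $\theta_j\ne\theta_{j-1}$, then $d_j\ge d/2-1$. On these slabs \eqref{eq:slab} bounds the rates of both evolutions by $C(M+e^{-\gamma d}b(t))$, with $\gamma:=\delta/4$. By the Cauchy-Schwarz inequality,
$$\dot\EE(t)\le\frac C{\sqrt d}\big(M+e^{-\gamma d}b(t)\big)\sqrt{\EE(t)}.$$
The function $\EE$ is absolutely continuous and $\EE(0)=0$, so $\sqrt{\EE(t)}$ is bounded by the right-hand side of \eqref{eq:main}. Since $\bar a_j=1$ for $d<j\le L-d$, the theorem follows.
\end{proof}

In particular, $\sigma^2$ may be a solution independent of $z$, such as those of elasto-plastic torsion or bending. Then \eqref{eq:main} bounds the error made by using it in place of the true three-dimensional stress.

When the end tractions are prescribed and are themselves safe, the estimate involves only the data. Let $\rho$ be as in $(H_3)$ and suppose that each $\rho(t)$ has an end traction $g(t)$. We say that the evolution $\sigma$ \emph{solves the traction problem for $\rho$} if each $\sigma(t)$ has end traction $g(t)$ and \eqref{eq:flow} holds for all Lipschitz $\eta$ on $[0,L]$.

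\begin{corollary}[\bf Prescribed tractions]\label{cor:traction}
Let $\sigma^1,\sigma^2$ solve the traction problems for $\rho^1,\rho^2$, with the same constants $c$ and $M$. If $\sigma^1(0)=\sigma^2(0)$ and $R(\rho^1(t))=R(\rho^2(t))$ for all $t$, then for every integer $1\le d<L/2$
$$\sup_{t\in[0,T]}\int_{\Om_d}|\sigma^1(t)-\sigma^2(t)|^2\,dx\le\frac{C(MT)^2}{d}.$$
\end{corollary}

\begin{proof}
We repeat the proof of Proposition~\ref{prop:rate} for $(\sigma^i,\rho^i)$ with $w=0$. The fields $s$ and $\tau_h$ now have zero end traction, so they satisfy \eqref{eq:pairu} for every Lipschitz $\eta$. Lemma~\ref{lem:dual} and \eqref{eq:flow} are available for such $\eta$ as well. We may thus replace \eqref{eq:aj} by $a_j=\omega_j$ for $0\le j\le L$, and then \eqref{eq:eta} holds with $\chi_j=0$ for all $j$. The last term of \eqref{eq:weighted} disappears, and the rates are bounded by $CM$ on every slab. Hence $(H_4)$ holds with $b=CM$, and Theorem~\ref{thm:main} applies.
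\end{proof}

We next consider resultants that can be carried without plastic flow.

\begin{theorem}[\bf Exponential decay in the elastic range]\label{thm:exp}
Let $\sigma$ be an evolution and assume $(H_1)$--$(H_4)$. Suppose in addition that $\rho(0)=\sigma(0)$ and that, for a.e.\ $t$, $\A\dot\rho(t)=Ew(t)$ for some $w(t)\in H^1(\Om;\R^3)$. Then, for every integer $1\le d<L/2$,
$$\sup_{t\in[0,T]}\|\sigma(t)-\rho(t)\|_{L^2(\Om_d)}\le Ce^{CMT}(MT+V)\,e^{-\gamma d}.$$
In particular, if $\sigma(0)=0$ and $R(\sigma(t))=0$ for all $t$, then $\|\sigma(t)\|_{L^2(\Om_d)}\le CVe^{-\gamma d}$.
\end{theorem}

\begin{proof}
The map $\rho$ is an evolution with zero plastic strain rate. Fix $k$ and apply Lemma~\ref{lem:kato} to $\sigma$ and $\rho$ with the weights \eqref{eq:aj}. In the notation of Proposition~\ref{prop:rate}, $\EE$ is comparable to $\sum_j\omega_jN_j^2$, and $F_j=0$ for the choice $w=w(t)$. By \eqref{eq:weighted},
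$$\dot\EE\le C\sum_j\omega_jN_j(X_j+Y_j)\le CM\EE+Ce^{-\delta d_k/2}(M+b)\sqrt{\EE}.$$
Gronwall's lemma gives $N_k\le Ce^{CMT}(MT+V)e^{-\delta d_k/2}$ at all times, and we sum over the $k$ with $d_k\ge d$. For the last assertion take $\rho=0$ and $M=0$.
\end{proof}

\section{An example: optimality of the algebraic rate}\label{sec:ex}

In this section the material is isotropic and obeys the Von Mises criterion. We normalize the shear modulus and the yield stress in shear to $1$, so that
$$K=\{\xi\in\MD:|\xi|\le\sqrt2\},\qquad\A\xi=\tfrac12\xi_D+k_0(\tr\xi)\,{\rm Id},$$
with an arbitrary $k_0>0$. Denoting by $D_r$ the open disc of radius $r$ centered at $0$, we take
$$S:=D_2\setminus\big(\overline D_1\cap[-a,a]^2\big),\qquad a:=\cos\tfrac\pi6.$$
This is a circular shaft whose bore has four flat sides.

\begin{theorem}[\bf Failure of exponential decay]\label{thm:sharp}
There are positive constants $T,c,M,C_0$ and an integer $n_0\ge3$ with the following property. For every integer $d\ge1$, in the cylinder of length $L=n_0d$ there are two evolutions $\sigma^+,\sigma^-$ that satisfy the assumptions of Theorem~\ref{thm:main} with these $T,c,M$ and with $V\le C_0d$, and such that
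$$\|\sigma^+(T)-\sigma^-(T)\|_{L^2(\Om_d)}\ge\frac1{C_0\sqrt d}.$$
\end{theorem}

Since $e^{-\gamma d}V$ stays bounded, the two sides of \eqref{eq:main} are then comparable. The evolutions will be obtained by prescribing the velocity of the ends, by means of the following lemma, which is proved in the Appendix.

\begin{lemma}\label{lem:exist}
Let $W\in H^1(\Om;\R^3)$ and $\sigma_0\in\KK$. There is a unique Lipschitz map $\sigma:[0,T]\to\KK$ such that $\sigma(0)=\sigma_0$ and, for a.e.\ $t$,
\begin{equation}\label{eq:VI}
\int_\Om(EW-\A\dot\sigma(t))\cdot(\xi-\sigma(t))\,dx\le0\qquad\text{for all }\xi\in\KK.
\end{equation}
It is an evolution, with $\|\dot\sigma(t)\|_{L^2(\Om)}\le C\|EW\|_{L^2(\Om)}$ and $|q(t)|(\Om)\le C\sqrt L\,\|EW\|_{L^2(\Om)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We use polar coordinates $(r,\vartheta)$ in the plane and write $x^\perp:=(-x_2,x_1)=re_\vartheta$. For $y\in\R^2$ we set $\sh y:=2(y,0)\odot e_3\in\MD$. Thus $\A\sh y=\frac12\sh y$, and $\sh y\in K$ if and only if $|y|\le1$.

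The section $S$ consists of the ring $U:=\{1<r<2\}$ and of four disjoint convex caps $P_0,\dots,P_3$, where $P_m$ is the rotation of $D_1\cap\{x_1>a\}$ by $m\pi/2$. The cap $P_m$ lies in the sector $|\vartheta-m\pi/2|<\pi/6$, and it is attached to the ring along the corresponding arc of $\{r=1\}$. Let $P$ be the union of the caps. The proof consists of five steps.

\medskip\noindent{\bf Step 1: A torsion solution.}
Let $\phi$ solve $-\Delta\phi=2$ in $P$ with $\phi=0$ on $\partial P$. As the caps are convex, comparison with the solution in a strip gives $0\le\phi\le C\,{\rm dist}(\cdot,\partial P)$, so $\nabla\phi$ is bounded. Also, $\phi$ is smooth up to $\partial P$ except at the corners. Set $y:=(\partial_2\phi,-\partial_1\phi)$ in $P$, and
$$\tau_0:=\sh{e_\vartheta}\mathbf 1_U,\qquad\tau_1:=\sh y\mathbf 1_P,\qquad\tau(t):=\tau_0+t\tau_1.$$
The fields $e_\vartheta\mathbf 1_U$ and $y\mathbf 1_P$ are divergence free in $\R^2$, hence $\tau_0,\tau_1\in\Sigma^\infty$. We choose $T:=1/(4\|y\|_{L^\infty})$, so that $\tau(t)\in\KK$ for $t\in[0,T]$. The ring is at yield, while the caps are strictly elastic.

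Define $g(\vartheta):=-\partial_r\phi(1,\vartheta)\ge0$ on the four arcs of attachment. On the remaining arcs let $g$ be the constant $g_0$ for which $\int_0^{2\pi}g\,d\vartheta=2\pi$. By the divergence theorem the arcs of attachment contribute at most $2|P|<2\pi$, so $g_0>0$.

In $U$ let $\psi:=\int_0^\vartheta(g-1)\,d\vartheta'$, which is $\frac\pi2$-periodic in $\vartheta$. In each cap the field $y-x^\perp$ is bounded and curl free, and its tangential component on the arc is $g-1$. Therefore $\psi$ extends to a Lipschitz function on $S$, invariant under rotation by $\pi/2$, with
$$\nabla\psi+x^\perp=y\ \text{ in }P,\qquad\nabla\psi+x^\perp=\frac{r^2-1+g(\vartheta)}r\,e_\vartheta\ \text{ in }U.$$

\medskip\noindent{\bf Step 2: Two perturbations.}
Choose a constant $h_0>0$ and a smooth function $h=h(\vartheta)$ such that
$$h(\vartheta+\tfrac\pi2)=-h(\vartheta),\qquad h=h_0\ \text{ for }|\vartheta|\le\tfrac\pi6,\qquad|h'|\le g_0.$$
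Then $h=(-1)^mh_0$ on $P_m$, and $|h'|\le g$ everywhere. The velocities
$$W^\pm(x',z):=\Big(zx^\perp,\ \psi(x')\pm\frac zL\,h(\vartheta)\Big)$$
satisfy
\begin{equation}\label{eq:EW}
EW^\pm=\A\tau_1+\lambda^\pm\tau_0\pm\frac hL\,e_3\otimes e_3,\qquad\lambda^\pm:=\frac{r^2-1+g\pm(z/L)h'}{2r}\ge0\ \text{ in }U.
\end{equation}
Let $\sigma^\pm$ be given by Lemma~\ref{lem:exist} with $W=W^\pm$ and $\sigma_0=\tau_0$. Since $|EW^\pm|\le C$, we have $\|\dot\sigma^\pm\|_{L^2(\Om)}\le C\sqrt L$, and $(H_4)$ holds with $V\le CL$.

By \eqref{eq:VI} with $\xi=\tau(t)$,
$$I^\pm(t):=\int_\Om(EW^\pm-\A\dot\sigma^\pm)\cdot(\sigma^\pm-\tau)\,dx\ge0.$$
In the ring, $\tau=\tau_0$ is an outer normal to $K$ at the point $\tau_0$, so $\lambda^\pm\tau_0\cdot(\sigma^\pm-\tau)\le0$. Since $\dot\tau=\tau_1$, \eqref{eq:EW} gives
$$I^\pm+\frac12\frac d{dt}\int_\Om\A(\sigma^\pm-\tau)\cdot(\sigma^\pm-\tau)\,dx\le\frac C{\sqrt L}\,\|\sigma^\pm-\tau\|_{L^2(\Om)}.$$
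It follows that
\begin{equation}\label{eq:close}
\sup_{t\in[0,T]}\|\sigma^\pm(t)-\tau(t)\|_{L^2(\Om)}\le\frac C{\sqrt L},\qquad\int_0^TI^\pm\,dt\le\frac CL.
\end{equation}

\medskip\noindent{\bf Step 3: Static equivalence.}
The rotation by $\pi/2$ about the axis preserves $\Om$, $\A$, $K$ and $\tau_0$, and it exchanges $W^+$ and $W^-$. By uniqueness it exchanges $\sigma^+$ and $\sigma^-$. Each of them is thus invariant under the rotation by $\pi$, so its resultant force and its moment about the origin are parallel to $e_3$. Such vectors are unchanged by the rotation by $\pi/2$. Hence $R(\sigma^+(t))=R(\sigma^-(t))$, and this resultant consists of an axial force and a torque.

\medskip\noindent{\bf Step 4: The safe load condition.}
By averaging in $z$, the axial force and the torque of any $\xi\in\Sigma$ are bounded by $CL^{-1/2}\|\xi\|_{L^2(\Om)}$. Those of $\sigma^\pm(t)$ are therefore Lipschitz in $t$ uniformly in $L$, and by \eqref{eq:close} they differ from those of $\tau(t)$ by at most $C/L$.

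The resultants of $\tau_0$ and $\tau_1$ are pure torques, the latter being $\int_Py\cdot x^\perp dx'=2\int_P\phi\,dx'>0$. The resultant of the constant field $e_3\otimes e_3$ is a nonzero axial force. Given $\e\in(0,1)$, there are thus functions $\alpha,\beta$, Lipschitz uniformly in $L$, such that
$$\rho(t):=(1-\e)\tau(t)+\alpha(t)\tau_1+\beta(t)\,e_3\otimes e_3$$
has the same resultant as $\sigma^\pm(t)$, with $|\alpha|\le C(\e+1/L)$ and $|\beta|\le C/L$. We have
$$|\rho_D|\le\sqrt2(1-\e)+\frac CL\ \text{ in }U,\qquad|\rho_D|\le\frac{\sqrt2}4+C\Big(\e+\frac1L\Big)\ \text{ in }P.$$
Fixing $\e$ small, we see that for all large $L$ hypothesis $(H_3)$ holds with $c=\e$ and with $M$ independent of $L$.

\medskip\noindent{\bf Step 5: The lower bound.}
Let $\zeta:=(h/h_0)\mathbf 1_P\,e_3\otimes e_3$, which describes alternating tension and compression in the caps. It is independent of $z$, so $\zeta\in\Sigma$. In $P$ we have $|(\tau(t)\pm\zeta)_D|^2\le\frac18+\frac23<2$, hence $\tau(t)\pm\zeta\in\KK$. Using both fields in \eqref{eq:VI} gives
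$$\Big|\int_\Om(EW^\pm-\A\dot\sigma^\pm)\cdot\zeta\,dx\Big|\le I^\pm(t).$$
By \eqref{eq:EW}, $\int_\Om EW^\pm\cdot\zeta\,dx=\pm h_0|P|$. Integrating in time and using \eqref{eq:close}, we find that $s:=\sigma^+(T)-\sigma^-(T)$ satisfies
$$\int_\Om\A s\cdot\zeta\,dx\ge2h_0|P|T-\frac CL.$$
On the other hand $\|s\|_{L^2(\Om)}\le C/\sqrt L$. Splitting the integral between $\Om_d$ and its complement, we get
$$\int_\Om\A s\cdot\zeta\,dx\le C\sqrt L\,\|s\|_{L^2(\Om_d)}+C\sqrt{d/L}.$$
For $L=n_0d$, with $n_0$ large and independent of $d$, we conclude that $C\sqrt{n_0d}\,\|s\|_{L^2(\Om_d)}\ge h_0|P|T$.
\end{proof}

\begin{remark}
Since $\Om_d$ consists of fewer than $n_0d$ slabs, on one of them the $L^2$ norm of $\sigma^+(T)-\sigma^-(T)$ is at least of order $1/d$. So exponential decay fails locally as well. The example starts from the prestressed state $\tau_0$. Theorem~\ref{thm:main} applies to every initial stress, but we do not claim that its rate is attained when $\sigma(0)=0$, or on every cross-section.
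\end{remark}

\section*{Appendix}

We prove here the two lemmas that were postponed.

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Since $\Om$ is Lipschitz, there are a finite smooth partition of unity $(\varphi_i)$ on a neighborhood of $\overline\Om$ and nonnegative mollifiers $\varrho^i_\e$, supported in suitable cones of height $\e$, with the following property. For small $\e$, $x-{\rm supp}\,\varrho^i_\e\subset\Om$ for all $x\in\overline\Om$ in a fixed neighborhood of ${\rm supp}\,\varphi_i$. Extend $v,e,q$ by zero and set
$$v_\e:=\sum_i\varrho^i_\e*(\varphi_iv),\qquad e_\e:=\sum_i\varrho_\e^i*(\varphi_ie+\nabla\varphi_i\odot v),\qquad q_\e:=\sum_i\varrho^i_\e*(\varphi_iq).$$
These fields are smooth, $q_\e$ is trace free, and $Ev_\e=e_\e+q_\e$ in $\Om$. Moreover $v_\e\to v$ and $e_\e\to e$ in $L^{3/2}(\Om)$.

The traces converge too. Indeed, let $\Om^r:=\{x\in\Om:{\rm dist}(x,\partial\Om)<r\}$. The trace theorem, applied after a cut-off, gives
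$$\|v_\e-v\|_{L^1(\partial\Om)}\le C_\Om|Ev_\e-Ev|(\Om^r)+C_{\Om,r}\|v_\e-v\|_{L^1(\Om)}.$$
The upper limit of the right-hand side as $\e\to0$ is at most $2C_\Om|q|(\Om^{2r})$, which tends to $0$ with $r$.

Testing the equilibrium of $\tau$ with $\eta v_\e$, we see that the pairing of $\tau$ with the triple $(v_\e,e_\e,q_\e)$ equals
$$\int_\Om\eta\,\tau_D\cdot q_\e\,dx\le\sum_i\int_\Om\eta\;\varrho^i_\e*(\varphi_ih(q))\,dx.$$
Since $\tau\in L^3$, this pairing converges to $\pair{\tau}{q}{\eta}$. The right-hand side converges to $\int_\Om\eta\,dh(q)$ by Fubini's theorem and dominated convergence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
Endow $L^2(\Om;\Ms)$ with the scalar product $\int_\Om\A\sigma\cdot\xi\,dx$. Then \eqref{eq:VI} reads $\dot\sigma+N_\KK(\sigma)\ni\A^{-1}EW$, where $N_\KK$ is the normal cone to the closed convex set $\KK$. The operator $N_\KK-\A^{-1}EW$ is maximal monotone. By \cite[Th\'eor\`eme~3.1]{Br} there is a unique Lipschitz solution, and the norm of $\dot\sigma$ does not exceed that of $\A^{-1}EW$.

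Fix $t$ such that \eqref{eq:VI} holds. We construct $v$ and $q$ by convex duality. By \eqref{eq:bog}, the map $\Div:H^1_\Gamma\to L^2(\Om)$ is onto. Choose $v_0\in W+H^1_\Gamma$ with $\Div v_0=\tr\A\dot\sigma$, and set
$$q_0:=Ev_0-\A\dot\sigma,\qquad\mathcal X:=\{E\varphi:\varphi\in H^1_\Gamma,\ \Div\varphi=0\},\qquad m:=\inf_{p\in q_0+\mathcal X}\int_\Om H(p)\,dx.$$
Apply the Hahn-Banach theorem to the sublinear functional $p\mapsto\inf_{p'\in p+\mathcal X}\int_\Om H(p')\,dx$ on $L^2(\Om;\MD)$. It yields $\xi_0\in L^2(\Om;\MD)$, orthogonal to $\mathcal X$, with $\xi_0\in K$ a.e.\ and $\int_\Om\xi_0\cdot q_0\,dx=m$.

The functional $\varphi\mapsto\int_\Om\xi_0\cdot E\varphi\,dx$ on $H^1_\Gamma$ vanishes on the kernel of $\Div$. By surjectivity there is $\pi_0\in L^2(\Om)$ such that $\xi:=\xi_0+\pi_0\,{\rm Id}\in\KK$. Since $\xi-\sigma\in\Sigma$ and $v_0-W\in H^1_\Gamma$, \eqref{eq:VI} gives
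$$m=\int_\Om\xi\cdot q_0\,dx\le\int_\Om\sigma\cdot q_0\,dx=\int_\Om\sigma\cdot(EW-\A\dot\sigma)\,dx\le C\sqrt L\,\|EW\|_{L^2(\Om)},$$
where we used \eqref{eq:L3} in the last step.

Let $q_n=Ev_n-\A\dot\sigma$ be a minimizing sequence, with $v_n\in W+H^1_\Gamma$. Since $\int_\Om\sigma\cdot q_n\,dx=\int_\Om\sigma\cdot q_0\,dx\ge m$, the nonnegative functions $H(q_n)-\sigma\cdot q_n$ tend to $0$ in $L^1(\Om)$. The sequence $(q_n)$ is bounded in $L^1$ and $v_n=W$ on $\Gamma$, so $(v_n)$ is bounded in $BD(\Om)$. Along a subsequence, $v_n\rightharpoonup v$ in $L^{3/2}$ and $q_n\rightharpoonup q$ weakly* in $\mathcal M(\Om;\MD)$, with $Ev=\A\dot\sigma+q$ and $|q|(\Om)\le Cm$. For Lipschitz $\eta\ge0$ with compact support, lower semicontinuity gives
$$\int_\Om\eta\,dH(q)\le\liminf_n\int_\Om\eta\,\sigma\cdot q_n\,dx=\lim_n\pair{\sigma}{q_n}{\eta}=\pair{\sigma}{q}{\eta}.$$
Lemma~\ref{lem:dual} provides the opposite inequality. Splitting a general $\eta$ into its positive and negative parts, we obtain \eqref{eq:flow}.
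\end{proof}

\end{document}
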